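\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ee}{\mathbf e}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\varepsilon}
\newcommand{\kp}{\kappa}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rdiv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Analyticity of the free boundary in a semilinear system]
{A Short Proof of the Analyticity of the Free Boundary in a Semilinear System}
\author{Claude}
\date{Autonomous unpublished manuscript}

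\begin{document}

\begin{abstract}
We consider the system
\[
\Delta\uu=|\uu|^{q-1}\uu\,\chi_{\{|\uu|>0\}},\qquad 0\le q<1.
\]
Fotouhi and Koch proved that near a regular point the free boundary is analytic,
and that $|\uu|^{(1-q)/2}$ and $\uu/|\uu|$ are analytic up to it. We give a short
proof of their theorem. In hodograph variables we derive a degenerate system whose
linearization is inverted by means of one power barrier. The implicit function
theorem then gives tangential analyticity with no intermediate bootstrap, and the
normal derivatives are bounded by the solution of a classical Cauchy--Kowalevski
problem.

The same majorant yields local solutions with prescribed analytic free boundary data.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setting}
Let $n\ge2$, $m\ge1$ and $0\le q<1$. We study weak solutions
$\uu=(u^1,\dots,u^m):B_1\subset\bR^n\to\bR^m$ of
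\begin{equation}\label{system}
\Delta\uu=|\uu|^{q-1}\uu\,\chi_{\{|\uu|>0\}}.
\end{equation}
We write $\Omega=\{|\uu|>0\}$ and $\Gamma=\partial\Omega\cap B_1$, and we set
\[
\kp=\frac2{1-q}\ge2,\qquad \alpha=(\kp(\kp-1))^{-\kp/2}.
\]
The system is invariant under the rescaling $\uu\mapsto r^{-\kp}\uu(z+r\,\cdot)$.
Limits of these rescalings as $r\to0$ are called blow-ups at $z$. The
\emph{half-space solutions} are the functions $\alpha(x\cdot\nu)_+^\kp\ee$ with unit
vectors $\nu\in\bR^n$ and $\ee\in\bR^m$.

\begin{definition}
A point $z\in\Gamma$ is \emph{regular} if some blow-up at $z$ is a half-space
solution. The set of regular points is denoted by $\cR_\uu$.
\end{definition}

The set $\cR_\uu$ is open in $\Gamma$ and is locally a $C^{1,\beta}$ hypersurface.
This was shown by Andersson, Shahgholian, Uraltseva and Weiss \cite{ASUW} for $q=0$,
and by Fotouhi, Shahgholian and Weiss \cite{FSW} for $0<q<1$. Starting from there,
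Fotouhi and Koch \cite{FK} obtained the following theorem, of which we give a new proof.

\begin{theorem}\label{main}
Near each of its points, $\cR_\uu$ is an analytic hypersurface, and the functions
$|\uu|^{1/\kp}$ and $\uu/|\uu|$ extend analytically from $\Omega$ across it. If $\kp$
is an integer, then so does $\uu$.
\end{theorem}

Their existence theorem follows from the same argument.

\begin{theorem}\label{existence}
Let $\Sigma\subset\bR^n$ be an oriented analytic hypersurface and let
$\ee_\pm:\Sigma\to\mathbb S^{m-1}$ be analytic. On each side of $\Sigma$ there is a
unique local solution $\uu_\pm$ of \eqref{system} for which $|\uu_\pm|^{1/\kp}$ and
$\uu_\pm/|\uu_\pm|$ are analytic up to $\Sigma$ and equal $0$ and $\ee_\pm$ there.
\end{theorem}

The proof in \cite{FK} is the only one we know. It uses a hodograph--Legendre
transform in the tradition of Kinderlehrer and Nirenberg \cite{KN}. The transformed
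problem is handled by a weighted Calder\'on--Zygmund theory, a bootstrap to $W^{3,p}$
estimates, the implicit function theorem, and a long induction on normal derivatives.
For the scalar problem of Alt and Phillips \cite{AP}, other proofs of $C^\infty$
regularity are given in \cite{AKS,RR,CT}. Zhang \cite{Z} gave another proof of
analyticity for the classical obstacle problem. These works also rely on a Schauder
or $L^p$ theory up to the boundary for degenerate operators.

We keep the change of variables of \cite{FK} and the order of the steps, tangential
before normal. We also keep Angenent's device \cite{An} of turning translations into a
parameter in the implicit function theorem. Three changes make the proof short.
\begin{enumerate}
\item The unknown is $Z=(\nabla w-e_n,\phi)$, where $w=(u^1/\alpha)^{1/\kp}$ and
$\phi=(u^2,\dots,u^m)/u^1$. All its components have the same regularity. The rate of
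convergence to blow-ups proved in \cite{ASUW,FSW} already places $Z$ in the space where
the implicit function theorem is applied, so no bootstrap is needed.
\item In that space the linearized operator is inverted using only the maximum
principle, with a power of the normal variable as barrier, and interior Schauder
estimates.
\item Written in terms of two fluxes, the equations form a first order system whose
singular term is diagonal, constant and nonnegative. This term costs only a factor $2$
in the Cauchy--Kowalevski majorant.
\end{enumerate}

The tools behind these changes are known. Working with the equations for the
derivatives of the solution is the approach of \cite{DS,RR,Z}. Power barriers in
weighted H\"older spaces are used by Graham and Lee \cite{GL}, and recovering a H\"older
function from the growth of one derivative goes back to Hardy and Littlewood. For $m=1$
our flux $E$ appears in \cite{CT}. Singular Cauchy problems of the type in (3) were
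studied by Baouendi and Goulaouic \cite{BG}; see Han and Jiang \cite{HJ} for a related
analyticity theorem. Apart from textbook results, the only statement we use without
proof in Theorems \ref{main} and \ref{existence} is Proposition \ref{known}.

\subsection{Notation}
We write $x=(x',x_n)$ and $y=(y',t)$, with $\partial_n=\partial_t$ in the $y$ variables.
Further, $H=\{t>0\}$ and $B_r^+=B_r\cap H$. Primes on vectors and on $\nabla$ and $\rdiv$
refer to the first $n-1$ coordinates. A multi-index $\mu$ is \emph{tangential} if
$\mu_n=0$. The standard bases of $\bR^n$ and $\bR^m$ are $e_j$ and $\ee_j$.

\subsection{Outline of the paper}
Section \ref{sec:reg} contains the initial estimate for $Z$. In Section \ref{sec:hod}
we flatten the free boundary and derive two forms of the equations. The linear problem
is solved in Section \ref{sec:lin}, and both theorems are proved in Section
\ref{sec:proof}.

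\section{Initial regularity of solutions}\label{sec:reg}

We start from the $C^{1,\beta}$ theorem, together with the uniform decay estimate from
which it is derived. See \cite[Theorems 4 and 5 and their proofs]{ASUW} for $q=0$, and
\cite[Theorem 1.4 and Sections 4.2--4.4]{FSW} for $0<q<1$.

\begin{proposition}[\cite{ASUW,FSW}]\label{known}
Let $0\in\cR_\uu$. After rotations of $\bR^n$ and $\bR^m$, the following holds in a
neighborhood of $0$. We have $\Omega=\{x_n>g(x')\}$, where $g\in C^1$, $g(0)=0$ and
$\nabla g(0)=0$. There are constants $C,r_0>0$ and $\beta_0\in(0,1)$ such that
\begin{equation}\label{rate}
\int_{\partial B_1}\big|r^{-\kp}\uu(z+r\xi)-\alpha(\xi\cdot\nu(z))_+^\kp\,\ee(z)\big|
\,d\mathcal H^{n-1}(\xi)\le Cr^{\beta_0}
\end{equation}
for all $z\in\Gamma$ and $0<r<r_0$. Here $\nu$ is the inner unit normal of $\Omega$, and
$\ee:\Gamma\to\mathbb S^{m-1}$ is continuous with $\ee(0)=\ee_1$.
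\end{proposition}

We fix these coordinates and put $\beta=\beta_0/2$. Where $u^1>0$ we write
\[
\uu=\alpha w^\kp(1,\phi),\qquad \Theta(\phi)=(1+|\phi|^2)^{-1/\kp},
\]
with $w>0$ and $\phi\in\bR^{m-1}$. If $m=1$, then $\phi$ is absent and $\Theta=1$.
Since $\alpha^{q-1}=\kp(\kp-1)$, the system \eqref{system} is equivalent there to
\begin{equation}\label{wphi}
w\Delta w+(\kp-1)\big(|\nabla w|^2-\Theta(\phi)\big)=0,\qquad
\rdiv(w^{2\kp}\nabla\phi)=0 .
\end{equation}
Indeed, the first equation is the one for $u^1$, and the second says that
$u^1\Delta u^j=u^j\Delta u^1$ for $j\ge2$. We set
\[
P=\nabla w,\qquad Z=(P-e_n,\phi)\in\bR^N,\qquad N=n+m-1 .
\]

\begin{lemma}\label{initial}
Let $d=\dist(x,\Gamma)$. For $x\in\Omega$ near $0$ we have $u^1>0$ and
\[
|D^kZ|\le Cd^{\beta-k},\qquad 1\le k\le4 .
\]
Moreover, $w/d\to1$ and $Z\to0$ as $x\to0$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $z\in\Gamma$ be a point nearest to $x$, so that $x=z+d\nu$ with $\nu=\nu(z)$. Put
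\[
\vv(\xi)=d^{-\kp}\uu(z+d\xi),\qquad \vv_0(\xi)=\alpha(\xi\cdot\nu)_+^\kp\,\ee(z).
\]
Integrating \eqref{rate} over the radii gives
$\|\vv-\vv_0\|_{L^1(B_3)}\le Cd^{2\beta}$. Since $|\vv|$ is subharmonic and
$|\Delta\vv|\le|\vv|^q$, the functions $\vv$ are bounded in $C^1(B_2)$. Hence
$\vv-\vv_0\to0$ uniformly in $B_2$ as $x\to0$.

As $\ee(z)\to\ee_1$, it follows that $v^1\ge c>0$ in $B_{3/4}(\nu)$ for $x$ near $0$. On
this ball the equation for $\vv$ has a smooth right-hand side, so $\vv$ is bounded in
every $C^k(B_{1/2}(\nu))$. Interpolation with the $L^1$ bound yields
\[
\|\vv-\vv_0\|_{C^5(B_{1/2}(\nu))}\le Cd^\beta .
\]
On $B_{1/2}(\nu)$, the functions $w$ and $Z$ associated with $\vv$ are
$d^{-1}w(z+d\xi)$ and $Z(z+d\xi)$. Those associated with $\vv_0$ are
$(\ee(z)\cdot\ee_1)^{1/\kp}\,\xi\cdot\nu$ and a constant, which tends to $0$ as $z\to0$.
The corresponding functions differ by at most $Cd^\beta$ in $C^4(B_{1/2}(\nu))$.
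Evaluating at $\xi=\nu$ proves the lemma.
\end{proof}

\section{Partial hodograph transform}\label{sec:hod}

By Lemma \ref{initial}, near $0$ the function $w$ tends to zero at $\Gamma$ and
satisfies $\partial_{x_n}w\ge\frac12$. Therefore
\[
x\mapsto y=(y',t)=(x',w(x))
\]
is a homeomorphism between neighborhoods of $0$ in $\overline\Omega$ and in
$\overline H$, and a smooth diffeomorphism in the interior. Its inverse has the form
$y\mapsto(y',h(y))$, with $h(y',0)=g(y')$.

From now on we regard $P$, $\phi$ and $Z$ as functions of $y$, and derivatives without
the subscript $x$ are taken in $y$. The chain rule reads
\begin{equation}\label{chain}
\partial_{x_k}=D_k:=\partial_k+Z_k\partial_t,\qquad
\partial_k=\partial_{x_k}-\frac{Z_k}{1+Z_n}\,\partial_{x_n},\qquad 1\le k\le n .
\end{equation}
By the second formula, the estimates of Lemma \ref{initial} also hold in the $y$
variables, with $t$ in place of $d$. Replacing $\uu$ by $r^{-\kp}\uu(r\,\cdot)$ replaces
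$Z$ by $Z(r\,\cdot)$. So for any given $\e>0$ we may assume that
\begin{equation}\label{small}
|Z|\le\e,\qquad |D^kZ|\le\e\,t^{\beta-k}\quad(1\le k\le4)\qquad\text{in }B_2^+ .
\end{equation}
The constants below do not depend on $\e$.

We first derive the system used for the tangential directions. Let
\[
L_\gamma=\Delta+\frac\gamma t\,\partial_t .
\]

\begin{proposition}\label{second}
There are $N\times N$ matrices $A_k(Z)$, analytic near $Z=0$, such that
\begin{equation}\label{eqZ}
\sum_{k=1}^n\Big(D_kD_kZ+\frac1tA_k(Z)D_kZ\Big)=0\qquad\text{in }B_2^+ .
\end{equation}
The linearization $\cL$ of this system at $Z=0$ is given by
\begin{equation}\label{linearized}
(\cL V)_j=\begin{cases}
L_{2\kp-2}V_j,& j<n,\\
L_{2\kp-1}V_n+t^{-1}\sum_{i<n}\partial_iV_i,& j=n,\\
L_{2\kp}V_j,& j>n.
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Taking the gradient of the first equation in \eqref{wphi} and expanding the second, we get
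\begin{align*}
w\Delta_xP+2(\kp-1)(P\cdot\nabla_x)P+P\rdiv_xP-(\kp-1)\nabla_x[\Theta(\phi)]&=0,\\
w\Delta_x\phi+2\kp(P\cdot\nabla_x)\phi&=0 .
\end{align*}
By \eqref{chain} this has the form \eqref{eqZ}. At $Z=0$ we have $P=e_n$ and
$\nabla_\phi\Theta=0$, which gives \eqref{linearized}.
\end{proof}

For the normal direction we use a first order system. Put
\[
p=\nabla'h,\qquad\sigma=\partial_th,\qquad\psi=\nabla'\phi,\qquad\tau=\partial_t\phi .
\]
Formulas involving $\phi$ are read one component of $\phi$ at a time. We have
$P=(-p,1)/\sigma$ and $\nabla_x\phi=(\psi,0)+P\tau$. Define the fluxes
\begin{equation}\label{fluxes}
E=|P|^2-\Theta(\phi),\qquad
Q=\sigma P\cdot\nabla_x\phi=\frac{1+|p|^2}{\sigma}\,\tau-p\cdot\psi ,
\end{equation}
and let $U=(p,\phi,\psi,E,Q)$. Solving \eqref{fluxes} for $\sigma>0$ and $\tau$ expresses
them as analytic functions of $U$ near $U=0$:
\begin{equation}\label{sigmatau}
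\sigma=\Big(\frac{1+|p|^2}{E+\Theta(\phi)}\Big)^{1/2},\qquad
\tau=\sigma\,\frac{Q+p\cdot\psi}{1+|p|^2}.
\end{equation}

\begin{proposition}\label{first}
Let $h$ and $\phi$ be smooth functions of $y$ with $\partial_th>0$, and define $w$ by
$w(y',h(y))=t$. Then \eqref{wphi} is equivalent to
\begin{equation}\label{eqU}
\begin{gathered}
\partial_tp=\nabla'\sigma,\qquad\partial_t\phi=\tau,\qquad\partial_t\psi=\nabla'\tau,\\
\partial_tE+\frac{2\kp-2}{t}E=2\rdiv'\Big(\frac p\sigma\Big)-\nabla_\phi\Theta\cdot\tau,
\qquad
\partial_tQ+\frac{2\kp}{t}Q=\rdiv'(p\tau-\sigma\psi).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
The first three equations are identities. For any vector field $F$, \eqref{chain} and
$\partial_tp=\nabla'\sigma$ give
\[
\rdiv_xF=\rdiv'F'+P\cdot\partial_tF
=\frac1\sigma\Big(\rdiv'(\sigma F')+\partial_t(\sigma P\cdot F)\Big).
\]
The first expression, with $F=P$, shows that
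$\Delta_xw=-\rdiv'(p/\sigma)+\frac12\partial_t(E+\Theta(\phi))$. So the equation
$t\Delta_xw+(\kp-1)E=0$ is the equation for $E$. The second expression, with
$F=t^{2\kp}\nabla_x\phi$, turns $\rdiv_xF=0$ into the equation for $Q$.
\end{proof}

In view of \eqref{sigmatau}, the system \eqref{eqU} has the form
\begin{equation}\label{fuchs}
\partial_tU^i+\frac{\lambda_i}{t}U^i=G^i(U,\nabla'U),\qquad
G=G_0(U)+\sum_{j<n}G_j(U)\partial_jU,
\end{equation}
with constants $\lambda_i\ge0$ and with $G_0,\dots,G_{n-1}$ analytic near $0$. If $U^i$
is a solution with $t^{\lambda_i}U^i\to0$ as $t\to0$, then integration gives
\begin{equation}\label{hardy}
U^i(y)=t\int_0^1s^{\lambda_i}\,G^i(U,\nabla'U)(y',st)\,ds .
\end{equation}

\section{A linear degenerate equation}\label{sec:lin}

For $k\ge0$ and $s\in\bR$, let $C^k_s$ be the Banach space of complex-valued functions
on $H$ with finite norm
\[
\|f\|_{k,s}=\sup_{y\in H}\,t^{-s}\,\|f(y+t\,\cdot)\|_{C^{k,1/2}(B_{1/2})}.
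\]
The following maps are bounded: differentiation $C^{k+1}_s\to C^k_{s-1}$, multiplication
by $t^{-1}$ from $C^k_s$ to $C^k_{s-1}$, and the product $C^k_0\times C^k_s\to C^k_s$. In
particular $C^2_0$ is a Banach algebra. We work in the spaces
\[
X=\{V:\ \nabla V\in C^2_{\beta-1},\ V(2e_n)=0\},\qquad Y=C^1_{\beta-2},
\]
where $\|V\|_X=\|\nabla V\|_{2,\beta-1}$. Since $t^{\beta-1}$ is integrable at $0$, we
have $|V|\le C\|V\|_X$ on bounded subsets of $H$.

\begin{theorem}\label{linear}
If $0<\beta<1$ and $\gamma>1-\beta$, then $L_\gamma:X\to Y$ is an isomorphism.
\end{theorem}

\begin{proof}
The operator is bounded, so it suffices to show that it is bijective. We may work with
real functions. Let $M=L_\gamma-\gamma t^{-2}$. Then
\begin{equation}\label{barrier}
\partial_tL_\gamma=M\partial_t,\qquad Mt^{\beta-1}=-c\,t^{\beta-3},\qquad
c=(2-\beta)(\gamma+\beta-1)>0 .
\end{equation}

\smallskip
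\noindent\textbf{Step 1:} $M:C^2_{\beta-1}\to C^0_{\beta-3}$ is bijective.

Given $b\in C^0_{\beta-3}$, solve $Mz_j=b$ with zero boundary values on balls
$K_j\Subset H$ that exhaust $H$. By \eqref{barrier} and the maximum principle,
$|z_j|\le c^{-1}\|b\|_{0,\beta-3}\,t^{\beta-1}$. The rescaled interior Schauder estimates
\cite[Chapter 6]{GT} show that a subsequence converges to a solution
$z\in C^2_{\beta-1}$.

Suppose now that $Mz=0$ for some nonzero $z\in C^2_{\beta-1}$. After multiplying $z$ by a
constant, we have $\sup t^{1-\beta}z=1$. Choose points $y_j=(y_j',t_j)$ with
$t_j^{1-\beta}z(y_j)\to1$. The functions $t_j^{1-\beta}z((y_j',0)+t_jy)$ solve the same
equation and have the same norm as $z$. A subsequence converges in $C^2_{\rm loc}(H)$ to
a solution $z_\infty\le t^{\beta-1}$, with equality at $e_n$. Then
$M(t^{\beta-1}-z_\infty)\ge0$ at $e_n$, which contradicts \eqref{barrier}.

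\smallskip
\noindent\textbf{Step 2:} Integration in $t$.

If $V\in X$ and $L_\gamma V=0$, then $\partial_tV=0$ by Step 1. Thus $\nabla V$ is
independent of $t$. It is also $O(t^{\beta-1})$ as $t\to\infty$, so $V=0$.

Given $f\in Y$, let $z\in C^2_{\beta-1}$ solve $Mz=\partial_tf$, and put
\[
V(y)=\int_2^tz(0,s)\,ds+\int_t^\infty\big(z(0,s)-z(y',s)\big)\,ds .
\]
The last integral converges because $|\nabla z|\le Ct^{\beta-2}$. We have
$\partial_tV=z$ and $\nabla'V=-\int_t^\infty\nabla'z\,ds$. Hence
$|\nabla V|\le Ct^{\beta-1}$ and $|D^2V|\le Ct^{\beta-2}$. By \eqref{barrier}, the
function $L_\gamma V-f$ is independent of $t$. It tends to $0$ as $t\to\infty$, so
$L_\gamma V=f$. Finally, the interior Schauder estimate for $V-V(y)$ on $B_{3t/4}(y)$
shows that $V\in X$.
\end{proof}

The operator $\cL$ in \eqref{linearized} is triangular, and $2\kp-2>1-\beta$. Therefore
$\cL:X^N\to Y^N$ is an isomorphism as well.

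\section{Proof of Theorems \ref{main} and \ref{existence}}\label{sec:proof}

\subsection{Analyticity of the free boundary}

\begin{proposition}\label{tangential}
There are $\rho,C>0$ such that the following holds if $\e$ in \eqref{small} is small. For
every $y\in B_{1/2}^+$, the functions $a\mapsto Z(y'+a,t)$ and
$a\mapsto\partial_tZ(y'+a,t)$ extend holomorphically to $\{a\in\bC^{n-1}:|a|<\rho\}$, where
\[
|Z|\le C\e,\qquad|\partial_tZ|\le C\e\,t^{\beta-1}.
\]
\end{proposition}

\begin{proof}
Fix $\eta\in C_c^\infty(B_2)$ with $\eta=1$ on $B_1$, and $\zeta\in C_c^\infty(B_1)$ with
$\zeta=1$ on $B_{1/2}$. For small $a\in\bR^{n-1}$, the map
\[
\Phi_a(y)=(y'+\zeta(y)a,\,t)
\]
is a diffeomorphism of $H$. It preserves $t$ and $B_1^+$, and it is the identity outside
$\supp\zeta$. For any function $v$,
\begin{equation}\label{pullback}
(\partial_kv)\circ\Phi_a=\partial_k^a(v\circ\Phi_a),\qquad
\partial_k^a:=\partial_k-\frac{\partial_k\zeta}{1+a\cdot\nabla'\zeta}\;a\cdot\nabla' .
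\end{equation}
For small $(a,V)\in\bC^{n-1}\times X^N$ define
\[
\cF(a,V)=\sum_{k=1}^n\Big(D_k^{a,V}D_k^{a,V}V+\frac1tA_k(\eta V)D_k^{a,V}V\Big),
\qquad D_k^{a,V}=\partial_k^a+\eta V_k\,\partial_n^a .
\]
The map $V\mapsto\eta V$ is bounded from $X$ to the Banach algebra $C^2_0$. So
$A_k(\eta V)$ and the coefficients of $D_k^{a,V}$ are holomorphic functions of $(a,V)$
with values in $C^2_0$. It follows that $\cF$ is holomorphic near $(0,0)$ with values in
$Y^N$. Moreover, $\cF(a,0)=0$, and $D_V\cF(0,0)=\cL$ is an isomorphism.

Apply the implicit function theorem in complex Banach spaces to $\cF(a,V)=f$ at
$(a,V,f)=(0,0,0)$. We obtain $\rho,\delta>0$ such that, for $|a|<\rho$ and
$\|f\|_Y<\rho$, this equation has exactly one solution $V=S(a,f)$ with $\|V\|_X<\delta$.
The map $S$ is holomorphic. Since $S(a,0)=0$, the Schwarz lemma gives
$\|S(a,f)\|_X\le C\|f\|_Y$.

Now take $f=\cF(0,\eta Z)$, and for real $a$ put $V^a=(\eta Z)\circ\Phi_a$. By
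\eqref{small},
\[
\|V^a\|_X+\|f\|_Y\le C\e .
\]
We claim that $\cF(a,V^a)=f$. In $B_1^+$ both sides vanish, by \eqref{eqZ} and
\eqref{pullback}. Outside $\supp\zeta$ they agree, because $V^a=\eta Z$ and
$\partial_k^a=\partial_k$ there.

For small $\e$, uniqueness gives $V^a=S(a,f)$ for all real $|a|<\rho$. On $B_{1/2}^+$ we
have $V^a(y)=Z(y'+a,t)$. Thus $S(a,f)(y)$ and $\partial_tS(a,f)(y)$ are the required
extensions, and the bounds follow from $\|S(a,f)\|_X\le C\e$.
\end{proof}

\begin{lemma}\label{tangU}
There are $R,C>0$ such that, for small $\e$ and all tangential $\mu$,
\[
|\partial^\mu U|\le C\e\,|\mu|!\,R^{-|\mu|}\qquad\text{in }B_{1/2}^+ .
\]
\end{lemma}

\begin{proof}
The components $p=-P'/P_n$, $\phi$ and $E$ are analytic functions of $Z$ that vanish at
$Z=0$, and $\psi=\nabla'\phi$. For these the claim follows from Proposition
\ref{tangential} and Cauchy's estimates.

In the same way, the tangential derivatives of $Q$, given by \eqref{fluxes}, and of
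$\rdiv'(p\tau-\sigma\psi)$ are bounded by $C\e\,|\mu|!\,R^{-|\mu|}\,t^{\beta-1}$. Here we
use $\sigma=1/P_n$ and $\tau=\partial_t\phi$. In particular $t^{2\kp}Q\to0$ as $t\to0$,
so \eqref{hardy} holds for $Q$. Differentiating it tangentially gives
$|\partial^\mu Q|\le C\e\,|\mu|!\,R^{-|\mu|}\,t^\beta$.
\end{proof}

Since $\nabla'h=p$ and $h(\cdot,t)\to g$ uniformly as $t\to0$, the lemma shows that $g$
is analytic near $0$. By \eqref{rate}, all points of $\Gamma$ near $0$ are regular. This
proves the first assertion of Theorem \ref{main}.

\subsection{Analyticity of the solution}
Let $G^*$ be obtained from $G$ in \eqref{fuchs} by replacing each Taylor coefficient at
the origin by its absolute value. Fix $\delta_0>0$ such that this series converges
whenever all $|U^i|\le2\delta_0$. Given $R>0$, the classical Cauchy--Kowalevski theorem
provides an analytic solution $W$, near $y=0$, of
\begin{equation}\label{majorant}
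\partial_tW=2G^*(W,\nabla'W),\qquad
W^i(y',0)=\frac{\delta_0R}{R-(y_1+\dots+y_{n-1})} .
\end{equation}
For tangential $\mu$ we have $\partial^\mu W^i(0)=\delta_0\,|\mu|!\,R^{-|\mu|}$.

\begin{proposition}\label{normal}
Let $U$ be a smooth solution of \eqref{fuchs} in $B_{1/2}^+$, and suppose that
\begin{equation}\label{dominated}
\sup_{B_{1/2}^+}|\partial^\mu U^i|\le\partial^\mu W^i(0)\qquad\text{for all }i
\end{equation}
whenever $\mu$ is tangential. Then \eqref{dominated} holds for all $\mu$.
\end{proposition}

\begin{proof}
Assume \eqref{dominated} for all multi-indices with $\mu_n\le k$, and let $\mu_n=k$.
Write $F=G(U,\nabla'U)$. By the chain rule, $\partial^\mu F^i$ is a polynomial with
nonnegative coefficients in derivatives of $G$, evaluated at $(U,\nabla'U)$, and in
derivatives of $U$ of order at most $k$ in $t$. Each of these is bounded in absolute
value by the corresponding derivative of $G^*$ at $(W,\nabla'W)(0)$, or of $W$ at $0$.
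Hence
\begin{equation}\label{Fbound}
\sup_{B_{1/2}^+}|\partial^\mu F^i|\le\partial^\mu\big[G^{*i}(W,\nabla'W)\big](0)
=\tfrac12\,\partial^\mu\partial_tW^i(0).
\end{equation}
If $\lambda_i>0$, then \eqref{hardy} applies because $U$ is bounded. So for every $i$,
\[
\partial_tU^i(y)=F^i(y)-\lambda_i\int_0^1s^{\lambda_i}F^i(y',st)\,ds .
\]
Applying $\partial^\mu$ under the integral sign, we obtain
\[
\sup_{B_{1/2}^+}|\partial^\mu\partial_tU^i|
\le\Big(1+\frac{\lambda_i}{\lambda_i+k+1}\Big)\sup_{B_{1/2}^+}|\partial^\mu F^i|
\le\partial^\mu\partial_tW^i(0).
\]
This is \eqref{dominated} for $\mu_n=k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\e$ so small that Lemma \ref{tangU} holds with $C\e\le\delta_0$. Since $W$ is
analytic, Proposition \ref{normal} gives constants $C_1,R_1>0$ with
\[
\sup_{B_{1/2}^+}|\partial^\mu U|\le C_1\,|\mu|!\,R_1^{-|\mu|}\qquad\text{for all }\mu .
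\]
Thus $U$ extends analytically to a full neighborhood of $0$. The same is then true of
$\phi$, and of $h$, whose gradient is $(p,\sigma(U))$. As $\partial_th(0)=1$, the map
$y\mapsto(y',h(y))$ is an analytic diffeomorphism near $0$. Therefore $w$ and $\phi$
extend analytically across $\Gamma$ as functions of $x$. The remaining assertions follow
from
\[
|\uu|^{1/\kp}=\alpha^{1/\kp}\,w\,(1+|\phi|^2)^{\frac1{2\kp}},\qquad
\frac{\uu}{|\uu|}=\frac{(1,\phi)}{\sqrt{1+|\phi|^2}},\qquad
\uu=\alpha w^\kp(1,\phi).\qedhere
\]
\end{proof}

\begin{remark}
Sections \ref{sec:hod}--\ref{sec:proof} need only \eqref{small} and $2\kp-2>1-\beta$. For
nonnegative scalar solutions with $-1<q<0$, Restrepo and Ros-Oton \cite[Theorem 1.1]{RR}
show that $\Gamma$ is smooth near regular points and that $w$ is smooth up to $\Gamma$.
Then \eqref{small} holds after rescaling, for any $\beta<1$. Since $\kp>1$, our argument
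shows that $\Gamma$ and $w$ are analytic in that case too.
\end{remark}

\subsection{Existence of solutions}

\begin{proof}[Proof of Theorem \ref{existence}]
Fix a point of $\Sigma$ and one side, and let $\ee$ be the datum for that side. Choose
coordinates in which the point is $0$, the side is $\{x_n>g(x')\}$ with $\nabla g(0)=0$,
and $\ee(0)=\ee_1$. Define $\phi_0(y')$ by requiring $(1,\phi_0(y'))$ to be parallel to
$\ee(y',g(y'))$, and set
\[
U_0=(\nabla g,\phi_0,\nabla\phi_0,0,0).
\]
After a dilation we have $|U_0(0)|\le\delta_0$. Then, for $R$ small enough,
$|\partial^\mu U_0^i(0)|\le\partial^\mu W^i(0)$ for all tangential $\mu$.

We look for a formal power series $U$ that solves \eqref{fuchs} with $U(y',0)=U_0$. Since
$\lambda_iU_0^i=0$, the system is equivalent to the recursion
\[
\partial^\mu\partial_tU^i(0)=\frac{\mu_n+1}{\mu_n+1+\lambda_i}\;
\partial^\mu\big[G^i(U,\nabla'U)\big](0),
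\]
which determines $U$ uniquely. The fraction is at most $1$. So the chain rule argument
for \eqref{Fbound}, used at the single point $y=0$, gives
$|\partial^\mu U^i(0)|\le\partial^\mu W^i(0)$ by induction on $\mu_n$. Hence the series
converges near $0$.

Put $h=g+\int_0^t\sigma(U)\,ds$. By \eqref{eqU}, the differences $\nabla'h-p$ and
$\nabla'\phi-\psi$ do not depend on $t$, and they vanish at $t=0$. Thus $U$ is the vector
associated with $(h,\phi)$ in Section \ref{sec:hod}. By Proposition \ref{first},
$\uu=\alpha w^\kp(1,\phi)$ is a solution with the required properties.

Conversely, any such solution defines functions $w$ and $\phi$ that are analytic up to
$\Sigma$. On $\Sigma$ we have $w=0$, so $|\nabla w|^2=\Theta(\phi)>0$ by \eqref{wphi}. The
hodograph transform is therefore analytic, and $U$ is analytic up to $t=0$. The system
\eqref{eqU} forces $E=Q=0$ at $t=0$. So $U(y',0)=U_0$, and $U$ is the series found above.
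By this uniqueness, the solutions constructed near different points of $\Sigma$ fit
together.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} M. Allen, D. Kriventsov and H. Shahgholian,
\emph{The free boundary for semilinear problems with highly oscillating singular terms},
arXiv:2405.10418.

\bibitem{AP} H. W. Alt and D. Phillips,
\emph{A free boundary problem for semilinear elliptic equations},
J. Reine Angew. Math. \textbf{368} (1986), 63--107.

\bibitem{ASUW} J. Andersson, H. Shahgholian, N. N. Uraltseva and G. S. Weiss,
\emph{Equilibrium points of a singular cooperative system with free boundary},
Adv. Math. \textbf{280} (2015), 743--771; arXiv:1309.2624.

\bibitem{An} S. B. Angenent,
\emph{Nonlinear analytic semiflows},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem{BG} M. S. Baouendi and C. Goulaouic,
\emph{Singular nonlinear Cauchy problems},
J. Differential Equations \textbf{22} (1976), 268--291.

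\bibitem{CT} M. Carducci and G. Tortone,
\emph{Smoothness and stability in the Alt--Phillips problem},
arXiv:2507.10336.

\bibitem{DS} D. De Silva and O. Savin,
\emph{A note on higher regularity boundary Harnack inequality},
Discrete Contin. Dyn. Syst. \textbf{35} (2015), 6155--6163.

\bibitem{FK} M. Fotouhi and H. Koch,
\emph{Higher regularity of the free boundary in a semilinear system},
Math. Ann. \textbf{388} (2024); arXiv:2212.13321.

\bibitem{FSW} M. Fotouhi, H. Shahgholian and G. S. Weiss,
\emph{A free boundary problem for an elliptic system},
J. Differential Equations \textbf{284} (2021), 126--155.

\bibitem{GT} D. Gilbarg and N. S. Trudinger,
\emph{Elliptic partial differential equations of second order},
2nd ed., Springer, 1983.

\bibitem{GL} C. R. Graham and J. M. Lee,
\emph{Einstein metrics with prescribed conformal infinity on the ball},
Adv. Math. \textbf{87} (1991), 186--225.

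\bibitem{HJ} Q. Han and X. Jiang,
\emph{The convergence of boundary expansions and the analyticity of minimal surfaces in
the hyperbolic space}, arXiv:1801.08348.

\bibitem{KN} D. Kinderlehrer and L. Nirenberg,
\emph{Regularity in free boundary problems},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{4} (1977), 373--391.

\bibitem{RR} D. Restrepo and X. Ros-Oton,
\emph{$C^\infty$ regularity in semilinear free boundary problems},
arXiv:2407.20426.

\bibitem{Z} C. Zhang,
\emph{On higher order boundary Harnack and analyticity of free boundaries},
arXiv:2303.04182.

\end{thebibliography}

\end{document}
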